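\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Jc}{J_{chain}}
\newcommand{\one}{\mathbf{1}}

\title{Milestone 2 at Fixed Temperature:\\ The Cost of Chains and How to Avoid It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGeoch and Farr\'e found that an annealing quantum processing unit (QPU) beat classical solvers in 99\% of tests on physical inputs, but in only 19\% of tests that counted the indirect cost of minor embedding (their Milestone 2). They conjectured that chain length is responsible. We analyze this cost in the model they invoke, in which the QPU returns Boltzmann samples at an effective inverse temperature $\beta$.

We first prove an asymptotic form of the conjecture. For Sherrington--Kirkpatrick (SK) inputs embedded with chains of length $L$, we find the limiting distribution of the decoded energy and a sharp threshold at $\beta=\frac12\ln L$. At any fixed temperature and the usual chain strengths, the energy has the same limit law as that of a random guess.

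Our main result is that this penalty can be removed at a constant-factor cost in qubits. We construct a layout on $O(n^2)$ qubits of a Chimera, Pegasus or Zephyr graph, with bounded weights, that holds any graph on $n$ variables. Below an absolute constant temperature, one sample has relative error $O(1/\beta)$ on bounded-degree inputs with unit weights, and $O(1/\sqrt\beta)$ on SK inputs, uniformly in $n$. The qubit count is optimal up to a constant under the Gap Exponential Time Hypothesis. These are theorems about equilibrium samples; we report no experiments.
\end{abstract}

\section{Introduction}

An annealing-based QPU works on Ising problems defined on a fixed, sparse hardware graph. A problem on any other graph must first be minor-embedded. Each logical variable becomes a chain of coupled qubits, and its value is recovered after the anneal by majority vote.

McGeoch and Farr\'e \cite{mf} measured what this step costs the user. In their Milestone 1 tests, where all solvers read the physical input, an Advantage QPU almost always won. In their Milestone 2 tests, where classical solvers read the logical input, it won 19\% of the time, and never on the clique inputs, which have the longest chains. Reasoning from a Boltzmann description of the QPU, they conjectured that logical solution quality falls as chains lengthen, and left the mechanism open. They also forecast progress from larger and colder processors with more compact embeddings.

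That forecast raises a question: {\em If temperature and coupler range stay fixed while the processor grows, can logical solution quality be maintained without a growing surcharge in qubits?} We show that the answer is no for ordinary chains and yes for a different layout. Our results are as follows.

\begin{itemize}
\item Section \ref{chains} determines the penalty for chains. When $n$-variable SK inputs are embedded with long chains of length $L$ and strength $\Jc$, the decoded energy is asymptotically normal, with center
\[
-(1+o(1))\,\frac{\beta e^{2\beta}}{\pi}\cdot\frac{n^2}{L\,\Jc}
\]
and standard deviation $n/\sqrt2$. The optimum is of order $-n^{3/2}$. With chains at least as strong as the usual ones, relative error tends to 1 if $\beta\le(\frac12-\epsilon)\ln L$, and can be made to tend to 0 if $\beta\ge(\frac12+\epsilon)\ln L$.

\item Section \ref{crossbar} presents the main result, a layout we call the {\bf checked crossbar}. Like a clique embedding, it uses $O(n^2)$ qubits and depends only on $n$. Its chains share a sparse hierarchy of parity checks. For every $\beta$ above an absolute constant, its relative error is bounded independently of $n$, by a quantity that tends to zero as $\beta$ grows.

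\item Section \ref{optimal} shows that, under a standard complexity assumption, no efficient encoding on $o(n^2)$ qubits can offer the same guarantee.
\end{itemize}

The results are asymptotic, and they do not supply a new win rate for current hardware. Section \ref{scope} sets out their limits.

\subsection{Previous Work}

Figure \ref{prev} lists the main ways to place a dense problem on two-dimensional hardware. To our knowledge, none was known to keep the error small at fixed temperature with $O(n^2)$ qubits.

\begin{figure}[h]
\centering\small
\begin{tabular}{|l|l|l|}\hline
{\bf Layout} & {\bf Qubits} & {\bf What is known about noise}\\ \hline\hline
Chains \cite{choi} & $\Theta(n^2)$ & annealed estimate of chain breaks \cite{marshall}\\
Parity encoding \cite{lhz} & $\Theta(n^2)$ & corrects weakly correlated spin flips \cite{pp}\\
Nesting with $c$ copies \cite{nqac} & $\Theta(c^2n^2)$ & cooling in tests and mean-field models \cite{nqac,matsuura}\\ \hline
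Chains (Theorem \ref{t1}) & $\Theta(n^2)$ & limit law and sharp temperature threshold\\
Checked crossbar (Theorem \ref{t2}) & $\Theta(n^2)$ & error bound uniform in $n$ at fixed temperature\\ \hline
\end{tabular}
\caption{Layouts for fully connected problems on $n$ variables.}
\label{prev}
\end{figure}

The closest analysis of chains is by Marshall, Di Gioacchino and Rieffel \cite{marshall}. They use the annealed approximation to estimate how often chains break, and show numerically that majority vote biases samples. We prove that this approximation is valid in the regime of Theorem \ref{t1}(a), and we compute the decoded energy. The proof adapts the loop expansion of Aizenman, Lebowitz and Ruelle \cite{alr}.

The checked crossbar builds on three lines of work.
\begin{itemize}
\item Crosson, Bacon and Brown \cite{cbb} encode the history of a fault-tolerant circuit in a classical Boltzmann distribution, and obtain a threshold temperature using von Neumann redundancy.
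\item Reliable storage at constant rate in one dimension goes back to G\'acs \cite{gacs}. Concatenated codes whose rates tend to one were used by Yamasaki and Koashi \cite{yk}, and on a line by Gidney and Bergamaschi \cite{gb}.
\item Level-by-level analysis of concatenated circuits comes from \cite{ab,agp}, and concatenated error detection with postselection from Knill \cite{knill}.
\end{itemize}
Optimization adds a difficulty to these settings, because the objective function rewards errors that happen to lower the energy. A small failure probability is therefore not enough. We need an exponential moment bound on the number of wrong variables. We also need a two-body realization that favors no logical assignment over another.

\paragraph{Other work.}
Embedding costs are studied empirically in \cite{vent,konz,gomez,forge}, and through a model of control errors in \cite{jeong}. Albash, Martin-Mayor and Hen \cite{amh} argue that an annealer must be cooled as problems grow. Their argument concerns low-energy states of the programmed Hamiltonian. It does not conflict with Theorem \ref{t2}, which bounds only the decoded energy.

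\section{Analytical Setup}

This section describes the inputs, the solver model and the performance measure.

\paragraph{The Problem}
Given fields $h_i$ and couplings $J_{ij}=J_{ji}$, we seek $x\in\{-1,+1\}^n$ minimizing
\[
F(x)=\sum_i h_ix_i+\sum_{i<j}J_{ij}x_ix_j .
\]
We write $F^*$ for the minimum and $m=\binom n2$, and assume $n\ge4$.

\subsection{Inputs}
We consider two classes.
\begin{enumerate}
\item[\bf bounded] An input is {\em $d$-bounded} if $|h_i|\le d$ and $\sum_j|J_{ij}|\le d$ for all $i$. The graph and the signs are arbitrary. Unit-weight 3-regular graphs have $d=3$.
\item[\bf spin glass] A {\em spin glass of scale $s$} has fixed fields and coupling magnitudes, with $|h_i|\le s$ and $\sum_jJ_{ij}^2\le s^2$ for all $i$, and independent uniform coupling signs. SK inputs have $h=0$ and $J_{ij}=\pm1$ for all pairs, and we take $s=\sqrt n$. It is standard that they satisfy $F^*=-\Theta(n^{3/2})$ with probability tending to one.
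\end{enumerate}

\subsection{Solvers}
The QPU is programmed with a physical Ising energy $H$ whose weights lie in $[-1,1]$. It returns a state $\sigma$ with probability proportional to $e^{-\beta H(\sigma)}$, where $\beta\ge1$.

The Chimera graph is a square array of cells. Each cell is a complete bipartite graph between four horizontal and four vertical qubits. Horizontal qubits are also coupled to their counterparts in the cells to the left and right, and vertical qubits to those above and below. Pegasus and Zephyr graphs contain Chimera subgraphs of proportional side length \cite{topo}, so it suffices to build on Chimera.

A {\em layout} has a fixed part, such as the chain couplers, whose Boltzmann distribution we call $\mu_0$. It also has a decoding rule $\sigma\mapsto x$. Each variable owns one or two sets of qubits, called its {\em lines}, and all lines are disjoint. Each pair $e=\{i,j\}$ is assigned a coupler between a qubit $u_e$ on a line of $i$ and a qubit $v_e$ on a line of $j$. We call these qubits {\em ports}. Programming the input weights multiplied by $t/\beta$ gives the distribution
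\begin{equation}\label{mu}
\mu(\sigma)\ \propto\ \mu_0(\sigma)\exp\Big(-t\sum_eJ_e\sigma_{u_e}\sigma_{v_e}-t\sum_ih_ix_i\Big).
\end{equation}
We use nonzero fields only in a layout where each $x_i$ is the value of a single qubit.

\subsection{Performance measurement and analysis}
The {\em relative error} of a sample is ${\cal R}=(F(x)-F^*)/|F^*|$. This is the measure of \cite{mf}, applied to one sample and with the true optimum as target. If a bound fails for one sample with probability $p$, then by Markov's inequality it fails for a sample median with probability at most $2p$.

For a qubit $u$ on a line of variable $i$, let $y_u=\sigma_ux_i$, and call $u$ {\em wrong} if $y_u=-1$. For $z>1$, a layout is {\em $z$-reliable} if the following hold under $\mu_0$.
\begin{enumerate}
\item[(R1)] The vector $x$ is uniform and independent of $y$.
\item[(R2)] For every choice of at most one port per line, the number $X$ of chosen ports that are wrong satisfies $\E z^X\le e^{n/10}$.
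\end{enumerate}
Neither condition involves the input, but together they control solution quality.

\begin{lemma}\label{energy}
Consider a $z$-reliable layout.
\begin{enumerate}
\item[(a)] For a $d$-bounded input and $t=(\ln z)/(2d)$, we have $F(x)\le F^*+n/t$ with probability at least $1-e^{-n/10}$.
\item[(b)] For a spin glass of scale $s$ and $t^2=(\ln z)/(2s^2)$, we have $F(x)\le F^*+3n/t$ with probability at least $1-5e^{-n/10}$ over the signs and the sample.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\Phi(x,y)=\sum_{e=\{i,j\}}J_ex_ix_j(y_{u_e}y_{v_e}-1),\qquad
\Lambda=\max_{x,\pm}\E_y\,e^{\pm t\Phi(x,y)},
\]
where $y$ has its law under $\mu_0$. By (R1) and (\ref{mu}),
\begin{equation}\label{marg}
\mu(x)\ \propto\ e^{-tF(x)}\,\E_y\,e^{-t\Phi(x,y)} .
\end{equation}
The last factor is at most $\Lambda$, and by Jensen's inequality it is at least $1/\Lambda$. Comparing with an optimal $x$ gives
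\begin{equation}\label{tail}
\mu\big(F(x)>F^*+r\big)\le 2^n\Lambda^2e^{-tr}.
\end{equation}

Suppose weights $p_u\ge0$ on the ports sum to at most 1 on each line, and put $Y=\sum_up_u\one[y_u=-1]$. Then $Y$ is the average of $X$ over a random choice of ports. Convexity and (R2) give $\E z^Y\le e^{n/10}$.

For (a), let each pair $e$ contribute $|J_e|/d$ to the weight of each of its ports. Then $t|\Phi|\le2tdY=Y\ln z$, so $\Lambda\le e^{n/10}$. Take $r=n/t$ in (\ref{tail}) and use $\ln2+0.2-1<-0.1$.

For (b), let each pair contribute $J_e^2/s^2$. Fix $x$ and $y$. Averaging over the signs and using $\cosh w\le e^{w^2/2}$ gives $\E_Je^{\pm t\Phi}\le e^{2t^2s^2Y}=z^Y$. Bounding the maximum by a sum, we get $\E_J\Lambda\le2^{n+1}e^{n/10}$. Thus $\Lambda\le2^{n+1}e^{n/5}$ except with probability $e^{-n/10}$. When this holds and $r=3n/t$, the right side of (\ref{tail}) is at most $4e^{-n/2}$.
\end{proof}

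\section{Results}

\subsection{Milestone 2 with Ordinary Chains}\label{chains}

Fix a constant $D$. A {\em path embedding} of the $n$-clique consists of $n$ disjoint paths of $L\le Dn$ qubits each, with one assigned coupler for each pair of paths. Each qubit meets at most $D$ assigned couplers, so $L=\Theta(n)$. This idealizes the standard clique embeddings by making chain lengths equal and not splitting any weight across couplers.

The paths are the lines, and their edges have weight $-1$. Logical couplings are divided by the chain strength $\Jc\ge1$, so $t=\beta/\Jc$. Decoding is by majority vote, with ties settled by fair coins that we regard as part of the state. Put
\[
\chi=e^{2\beta},\qquad B=L/\chi,\qquad b=t\sqrt n .
\]
Here $B$ is roughly the mean number of breaks in an isolated chain, and $b$ is the logical inverse temperature in the usual SK normalization. All parameters may depend on $n$.

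\begin{theorem}\label{t1}
Consider SK inputs on any sequence of path embeddings, with probabilities taken over both input and sample.
\begin{enumerate}
\item[(a)] If $B\to\infty$ and $b^6/B\to0$, then $(F(x)+\Delta)/\sqrt m$ converges in distribution to a standard normal variable, where $\Delta$ is deterministic and
\begin{equation}\label{law}
\Delta\ \sim\ \frac{b\,n^{3/2}}{\pi B}\ =\ \frac{\beta e^{2\beta}n^2}{\pi L\Jc}.
\end{equation}
\item[(b)] If $B\to0$ and $\Jc$ is chosen so that $b^2=\frac14\ln(1/B)$, then ${\cal R}\to0$ in probability.
\end{enumerate}
\end{theorem}

Ocean's default rule sets $\Jc\approx1.4\sqrt n$ on SK inputs, and the tests in \cite{mf} stay within a factor of two of the default. Suppose more generally that $\Jc=\Omega(\sqrt n)$, so that $b=O(\beta)$. For fixed $\epsilon>0$, the theorem has three consequences.
\begin{itemize}
\item If $\beta\le(\frac14-\epsilon)\ln L$, then $\Delta=o(\sqrt m)$. Hence $F(x)/\sqrt m$ has the same limit law as for a uniformly random $x$. This covers every fixed temperature.
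\item If $\beta\le(\frac12-\epsilon)\ln L$, then $\Delta=o(n^{3/2})$, so ${\cal R}\to1$.
\item If $\beta\ge(\frac12+\epsilon)\ln L$, then ${\cal R}\to0$ at the chain strength in (b). That strength is at least $\sqrt n$, because $b^2\le\beta/2$.
\end{itemize}

We begin with a single isolated chain. Let $a=\tanh\beta$, so that $\E\sigma_u\sigma_v=a^{|u-v|}$ and $\sum_{k\in\mathbb Z}a^{|k|}=\chi$. Let $\alpha_u=\E y_u$ be the correlation of qubit $u$ with the vote.

\begin{lemma}\label{vote}
If $B\to\infty$ and $\alpha=\sqrt{2/(\pi B)}$, then $\sum_{u=1}^L(\alpha_u-\alpha)^2=o(\chi)$.
\end{lemma}

\begin{proof}
We use the Fortuin--Kasteleyn representation. Cut each edge independently with probability $1-a=2/(\chi+1)$, and give each resulting segment $I$ an independent uniform sign. Let $\ell_u$ be the length of the segment containing $u$. Its extents on the two sides of $u$ are independent truncated geometric variables. Hence
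\[
\E\ell_u=\sum_va^{|u-v|}\le\chi,\qquad \sum_u(\chi-\E\ell_u)=O(\chi^2),\qquad \E\ell_u^2=O(\chi^2).
\]

Put $\lambda=\sqrt{L\chi}$ and $W=\sum_u\sigma_u/\lambda$, and let $Z$ be standard normal. The sum $\sum_I|I|^2=\sum_u\ell_u$ has mean $(1-o(1))\lambda^2$. Resampling one edge changes this sum with probability $O(1/\chi)$, and then by twice the product of two independent lengths. The Efron--Stein inequality therefore bounds its variance by $O(L\chi^3)=o(\lambda^4)$. Also $\E\sum_I|I|^3=O(L\chi^2)=o(\lambda^3)$. By Lyapunov's theorem, applied given the cuts,
\begin{equation}\label{cond}
\E[\varphi(W)\mid\text{cuts}]\to\E\varphi(Z)\quad\text{in mean square}
\end{equation}
for every bounded continuous $\varphi$.

Fix $\epsilon>0$ and let $g(w)=\tanh(w/\epsilon)$. Average over the sign of the segment containing $u$ and apply Taylor's theorem. Uniformly in $u$,
\[
\E[\sigma_ug(W)]=\frac{\E[\ell_ug'(W)]}{\lambda}+O\Big(\frac{\chi^2}{\lambda^2}\Big)
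=\frac{\E g'(Z)\,\E\ell_u+o(\chi)}{\lambda}.
\]
The second step uses (\ref{cond}) and Cauchy--Schwarz. Since $\chi/\lambda=B^{-1/2}$, the vector of these $L$ numbers lies within Euclidean distance $o(\sqrt\chi)$ of the constant vector with entries $\E g'(Z)B^{-1/2}$.

Let $f$ be the vote minus $g(W)$, so that $f^2=(1-|g(W)|)^2$. The covariance matrix of $\sigma$ has norm at most $\chi$, so $\sum_u(\E\sigma_uf)^2\le\chi\,\E f^2$. Combining the two estimates and using $L/B=\chi$,
\[
\limsup\Big(\frac1\chi\sum_u(\alpha_u-\alpha)^2\Big)^{1/2}
\le\big|\E g'(Z)-\sqrt{2/\pi}\big|+\big(\E(1-|g(Z)|)^2\big)^{1/2}.
\]
As $\epsilon\to0$ we have $\E g'(Z)=\E[Zg(Z)]\to\sqrt{2/\pi}$, and both terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For (a), we replace the true distribution by a simpler one and then compute the energy.

{\em Step 1: comparison.} Let $\theta=\tanh t$. The hypotheses give $t\to0$, so $\theta\sim t$. They also give $r:=D\theta^2\chi\le D^2b^2/B\to0$. Write $\sigma_e=\sigma_{u_e}\sigma_{v_e}$ and define
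\[
Q(J,\sigma)=2^{-m}\mu_0(\sigma)\prod_e(1-\theta J_e\sigma_e),\qquad
\rho(J)=\E_{\mu_0}\prod_e(1-\theta J_e\sigma_e).
\]
Then $Q$ is a probability distribution, $\E_J\rho=1$, and the true joint law is $Q/\rho$. The total variation distance between the two is $\frac12\E_J|\rho-1|$. Expanding over edge sets $\Gamma$ of the clique gives
\[
\E_J\rho^2=\sum_\Gamma\theta^{2|\Gamma|}\Big(\E_{\mu_0}\prod_{e\in\Gamma}\sigma_e\Big)^2 .
\]
The inner expectation factors over chains, and it vanishes unless all degrees in $\Gamma$ are even. In that case, sort the ports of $\Gamma$ along each chain, and pair the first with the second, the third with the fourth, and so on. The expectation is the product of $a^{\rm distance}$ over these pairs. It lies in $[0,1]$, so we may drop the square.

Following the pairings splits $\Gamma$ into edge-disjoint closed trails, each of length at least three. Give a trail of length $k$ the weight $\theta^{2k}$ times its $k$ distance factors. To sum these weights, choose the first directed edge in at most $n^2$ ways. Each of the next $k-2$ edges, summed with its distance factor, contributes at most $D\chi$. The last edge is forced. Trails of length $k$ thus have total weight at most $n^2\theta^{2k}(D\chi)^{k-2}\le b^4r^{k-2}$. Since the trails determine $\Gamma$,
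\[
\E_J\rho^2\le\exp\Big(\sum_{k\ge3}b^4r^{k-2}\Big)=\exp\big(O(b^6/B)\big)\to1 .
\]
So the total variation distance tends to zero, and we may work under $Q$.

{\em Step 2: the energy.} Under $Q$, the state $\sigma$ has law $\mu_0$. Given $\sigma$, the $J_e$ are independent signs with means $-\theta\sigma_e$. Thus $F(x)$ is conditionally a sum of $m$ independent signs, with variance $m(1-\theta^2)$ and mean $-\theta S$, where $S=\sum_ey_{u_e}y_{v_e}$. By the Berry--Esseen theorem, $(F(x)+\theta S)/\sqrt m$ is asymptotically standard normal.

Chains are independent under $\mu_0$, so $\E S=\sum_e\alpha_{u_e}\alpha_{v_e}$. Summing over all $nL$ qubits, Lemma \ref{vote} gives $\sum_u(\alpha_u-\alpha)^2=o(n\chi)$ and $\sum_u\alpha_u^2=O(n\chi)$. Each qubit is a port at most $D$ times, so by Cauchy--Schwarz
\[
\E S=m\alpha^2+o(n\chi)\sim n^2/(\pi B).
\]
Terms of $S$ that share no chain are independent. Two terms that share one chain, and have their other ports at $v$ and $v'$, have covariance at most $|\alpha_v\alpha_{v'}|\le(\alpha_v^2+\alpha_{v'}^2)/2$. Hence ${\rm Var}\,S\le m+nD\sum_u\alpha_u^2=O(n^2\chi)$, and $\theta^2\,{\rm Var}\,S/m=O(r)\to0$. This proves (a) with $\Delta=\theta\,\E S$.

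For (b), flipping a chain and its coin preserves $\mu_0$ and $y$, and flips one $x_i$. This gives (R1). Under $\mu_0$, chains are broken independently, each with probability at most $B$. With $z=B^{-1/2}$ we get $\E z^X\le(1+\sqrt B)^n$, which gives (R2) for large $n$. Lemma \ref{energy}(b) now yields $F(x)-F^*\le3n^{3/2}/b$ with probability tending to one, and $b\to\infty$.
\end{proof}

\subsection{Milestone 2 with the Checked Crossbar}\label{crossbar}

\begin{theorem}\label{t2}
There are absolute constants $C$ and $\beta_0$ with the following property. For every $n$ there is a layout in a Chimera graph of at most $Cn^2$ qubits, computable in time polynomial in $n$. Its fixed weights lie in $\{-1,0,+1\}$, and each $x_i$ is decoded by reading one qubit. For every $\beta\ge\beta_0$:
\begin{enumerate}
\item[(a)] If a $d$-bounded input is programmed with its weights divided by $8d$, then with probability at least $1-e^{-n/10}$,
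\[
F(x)\le F^*+8dn/\beta .
\]
\item[(b)] If a spin glass of scale $s$ is programmed with its weights divided by $s\sqrt{8\beta}$, then with probability at least $1-5e^{-n/10}$,
\[
F(x)\le F^*+9sn/\sqrt\beta .
\]
\end{enumerate}
\end{theorem}

On SK inputs, (b) gives ${\cal R}=O(1/\sqrt\beta)$. For $\pm1$ couplings and bounded fields on a bounded-degree graph without isolated nodes, (a) gives ${\cal R}=O(1/\beta)$. Indeed, such a graph has a matching of size $\Omega(n)$, and a random assignment satisfying the matched edges shows that $F^*=-\Omega(n)$.

The proof builds a circuit, called the {\em bus}, that carries $n$ bits a distance of order $n$ through a strip of width $O(n)$. We then lay two copies of the bus across each other on the hardware graph.

\subsubsection{One level of checking}

Let $V$ be a vector space over $\mathbb F_2$. A {\em circuit} over $V$ of width $N$ and depth $M$ has a {\em node} $(\tau,p)$ for each time $0\le\tau\le M$ and each track $1\le p\le N$. Time will become a direction on the chip. In each of the $M$ layers, the tracks are partitioned into single tracks and adjacent pairs, each occupied by a gate. A gate imposes one of these relations:
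\begin{itemize}\itemsep0pt
\item {\em wait}: $v\mapsto v$;
\item {\em zero}: input and output both equal $0$;
\item {\em swap}: $(v,w)\mapsto(w,v)$;
\item {\em add}: $(v,w)\mapsto(v,v+w)$, where either track may be the target $w$.
\end{itemize}
A {\em history} is any assignment of values in $V$ to the nodes. It is {\em valid} if it violates no gate. A {\em marking} is any set of gates that includes all the violated ones.

A {\em strand} follows a track through time, changing tracks at swaps. A {\em wire} is a strand that meets no zero gate and is never the target of an add. The value on a wire can change only at a violated gate.

Given a circuit $\mathcal C$ over $V^k$, we build a circuit $\mathcal C'$ over $V$. Each track becomes a {\em band} of $k+2$ tracks. The first $k+1$ hold the {\em code symbols}, namely the $k$ coordinates and their sum. The last holds a {\em probe}. A {\em codeword} is a list of $k+1$ symbols with sum zero. Note that a codeword with at most one nonzero symbol is zero.

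\begin{itemize}
\item Each node of $\mathcal C$ becomes a {\em station} of four check rounds. A round begins with a zero gate on the probe. The probe then travels across the band by swaps, and each code symbol is added to it as it passes. It returns by swaps and meets a second zero gate. Idle tracks wait. If no gate of a round is violated, the code symbols at its start form a codeword.

\item Each gate of $\mathcal C$ becomes a {\em body}, which applies that gate to the code symbols one position at a time. For a two-track gate, first interleave the two bands by adjacent swaps, preserving the order within each band. Then apply the gate to corresponding code symbols, and undo the interleaving.
\end{itemize}

Pad the bodies with waits to a common depth, so that a station and a body together have depth $T=O(k^2)$. A body and its adjoining stations contain $O(k^3)$ gates. Each of these gates touches at most one code strand from each input band.

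A valid history of $\mathcal C$ lifts to a valid history of $\mathcal C'$. Each wire of $\mathcal C$ yields $k$ wires of $\mathcal C'$, one for each coordinate.

Conversely, take any history and marking of $\mathcal C'$. In each station, place a {\em cut} at the start of the first round that has no marked gate. If there is no such round, place it between the second and third rounds. Give each node of $\mathcal C$ the value held by the first $k$ tracks at its cut.

The {\em region} of a gate of $\mathcal C$ is the part of $\mathcal C'$ between its input cuts and its output cuts. Distinct gates have disjoint regions. Mark a gate of $\mathcal C$ when its region contains at least two marked gates, and call all the marked gates in that region its {\em children}.

\begin{lemma}\label{reduce}
Every violated gate of $\mathcal C$ is marked.
\end{lemma}

\begin{proof}
Suppose the region of a gate contains at most one marked gate. A cut of the second kind would put two marked gates in the region. So all its cuts are of the first kind and carry codewords. At most one gate in the region is violated, and it touches at most one code strand from each input band.

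For a wait or a swap, each outgoing codeword differs from the corresponding incoming one in at most one position, so the two are equal. For a zero gate, both codewords vanish in all but at most one position, so both are zero.

For an add, the first argument shows that the source codeword is unchanged. A source strand has at most one opportunity to change, so every source strand is constant throughout the region. The outgoing target codeword then differs from the sum of the incoming codewords in at most one position, and hence equals it.
\end{proof}

\subsubsection{The bus}

Let $K=\lceil\log_2\log_2n\rceil$ and $k_j=2^j$. Put $V_0=\mathbb F_2$ and $V_j=V_{j-1}^{k_j}$. Let $\mathcal C_K$ be a circuit over $V_K$ consisting only of waits, with $\lceil n/(k_1\cdots k_K)\rceil$ tracks. For $j=K,\dots,1$, obtain $\mathcal C_{j-1}$ from $\mathcal C_j$ by the construction above with $k=k_j$, and write $T_j$ for the corresponding $T$. The bus is $\mathcal C_0$, and it has at least $n$ wires.

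Both $k_1\cdots k_K$ and $T_1\cdots T_K$ are $2^{O(K^2)}=n^{o(1)}$. The width of the bus therefore satisfies
\[
N\le(n+k_1\cdots k_K)\prod_{j\ge1}(1+2/k_j)=O(n).
\]
Give $\mathcal C_K$ the least positive depth for which the bus has depth at least $N$. Each layer of $\mathcal C_K$ accounts for $T_1\cdots T_K$ layers of the bus, so both depths are $O(n)$.

\begin{lemma}\label{bus}
There are absolute constants $c_1,C_1>0$ for which the following holds. Take a random history and marking of one or more copies of the bus. Suppose that every fixed set $\Gamma$ of gates is entirely marked with probability at most $\delta^{|\Gamma|}$. Choose $r$ wires and two nodes on each. Let $X'$ count the chosen wires whose two nodes have different values, or have a marked gate incident to one of them. If $z\ge1$ and $z^2\delta\le c_1$, then
\[
\E z^{X'}\le\exp(C_1z^2\delta r).
\]
\end{lemma}

\begin{proof}
Repeated use of Lemma \ref{reduce} gives a history and a marking at every level. The marked gates form a forest. Its leaves are at level 0, and every other vertex has at least two children.

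{\em Candidates.} Fix a chosen wire $\omega_0$, and let $\omega_j$ be the wire of $\mathcal C_j$ from which it descends. One coordinate of $V_j$ corresponds to $\omega_0$; call it {\em the bit}. If the bit changes across a gate of $\omega_j$, that gate is violated and so marked. For $j>0$, the bit must then also change across a gate of $\omega_{j-1}$ in its region. By induction, the gate has a leaf on $\omega_0$ below it.

For a chosen node at time $\tau_0$, set $\tau_j=\lfloor\tau_{j-1}/T_j\rfloor$. The {\em candidates} of $\omega_0$ are all gates of $\omega_K$ together with, for each $j<K$ and both chosen nodes, the gates of $\omega_j$ within $T_{j+1}$ layers of $\tau_j$. This set is deterministic. It contains at most $4T_{j+1}$ gates at level $j<K$, and $O(n)$ gates at level $K$.

Suppose no marked candidate of $\omega_0$ has a leaf on $\omega_0$ at or below it. Then the gates at the two chosen nodes are unmarked, and the bit changes across no candidate. The bit at time $\tau_{j+1}$ on $\omega_{j+1}$ is read at a cut within $T_{j+1}$ layers of $\tau_j$. It therefore equals the bit at time $\tau_j$ on $\omega_j$. The bit is also constant along $\omega_K$. So the two chosen nodes agree, and $\omega_0$ is not counted in $X'$.

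Now pool the candidates of all chosen wires, and take the marked ones that have no candidate as a proper ancestor. Their subtrees are disjoint. Every counted wire meets a leaf of one of these subtrees, and each leaf lies on at most two wires. If they have $\ell$ leaves in all, then $X'\le2\ell$.

{\em Counting.} Choose a constant $A\ge2$ such that, for all $j\ge1$, $A^j$ bounds both $4T_j$ and the number of gates in the body and adjoining stations of a gate of $\mathcal C_j$. A {\em possible tree} at level 0 is a single gate. A possible tree rooted at a gate of level $j\ge1$ is formed by choosing at least two gates from its body and adjoining stations, and a possible tree rooted at each. Give a tree with $\ell$ leaves the weight $(z^2\delta)^\ell$. The trees with a given root at level $j$ have total weight at most $\eta_j$, where
\[
\eta_0=z^2\delta,\qquad \eta_j=(1+\eta_{j-1})^{A^j}-1-A^j\eta_{j-1},
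\]
and we take $A$ to be an integer. If $A^j\eta_{j-1}\le1$, then $\eta_j\le(A^j\eta_{j-1})^2$. Put $\zeta_j=A^{2j+4}\eta_j$ and $c_1=A^{-4}/2$, so that $\zeta_0\le\frac12$. By induction, $\zeta_j\le\zeta_{j-1}^2\le\zeta_0^{2^j}$.

Sum over all families of possible trees with distinct candidate roots and distinct leaves, including the empty family. A family with $\ell$ leaves has all its leaves marked with probability at most $\delta^\ell$. Hence
\[
\E z^{X'}\le\sum_{\rm families}(z^2\delta)^\ell
\le\prod_{{\rm candidates}\ g}(1+\eta_{{\rm level}(g)})
\le\exp\Big(r\sum_{j<K}A^{j+1}\eta_j+O(rn)\,\eta_K\Big).
\]
Finally, $\sum_jA^{j+1}\eta_j\le\sum_j\zeta_j\le2\zeta_0$, and $\eta_K\le\zeta_0^{2^K}\le2\zeta_0/n$.
\end{proof}

\subsubsection{Placing the bus on the hardware}

\paragraph{Crossings.}
Take two copies of the bus, and number $n$ of the wires in the same way in both. Place node $(\tau,p)$ of the {\em horizontal} copy in grid square $(\tau,p)$, and that of the {\em vertical} copy in square $(p,\tau)$.

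Let $f_i(\tau)\in[1,N]$ be the track of wire $i$ at time $\tau$. It changes by at most 1 per step. The function $f_j(f_i(\tau))-\tau$ is positive at $\tau=0$, is at most zero at $\tau=N$, and falls by at most 2 per step. So it takes the value $0$ or $-1$. Horizontal wire $i$ and vertical wire $j$ therefore have nodes in equal or adjacent squares. For each $i\le j$, choose one such pair of nodes as their {\em crossing}. The crossings with $i=j$ are called {\em ties}.

Each gate relation consists of at most two homogeneous linear equations over $\mathbb F_2$, each on at most three nodes. Call these equations and the crossings {\em terms}, and place each term in the square of one of its nodes. Every square holds a bounded number of nodes and terms. Every term is within distance 1 of its nodes, in the maximum norm.

\paragraph{Routing.}
Color the nodes and terms with a constant number $c$ of colors, so that any two within distance 2 have different colors. Replace each square by a $c\times c$ block of Chimera cells, with a margin of one block around the grid. An object of color $p$ owns the $p$th diagonal cell of its block.

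Each node becomes a tree of qubits, its {\em comb}. The {\em spine} of the comb consists of the first horizontal qubit of each cell in the node's row of cells, across its own block and the two neighboring blocks. Terms are attached as follows, each within the column of its own cell.
\begin{itemize}
\item A term on one node uses the spine qubit in that column.
\item A term on two nodes uses a path of vertical qubits between the rows of the two spines. The path is joined to the first spine and becomes part of its comb. The term uses the coupler from this path to the second spine.
\item A term on three nodes uses three parallel paths of vertical qubits, from its own cell to the three spines. Each path becomes part of the corresponding comb. The four horizontal qubits of the term's cell serve as {\em helpers}.
\end{itemize}
If two objects claimed the same qubit, they would share a row or a column of cells and lie within distance 2. They would then have the same color, which is impossible. So the combs and helpers are disjoint. The combs have bounded size, and the whole array has $O(n^2)$ qubits.

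\paragraph{Weights.}
Identify bit 0 with spin $+1$. Give weight $-1$ to all comb edges, to the ties, and to the couplers and fields of equations on two nodes or one node. Each of these is a linear constraint, and violating it multiplies the Boltzmann weight by $e^{-2\beta}$.

For an equation on three nodes, let $\xi=(\xi_1,\xi_2,\xi_3)$ be the three comb spins in its cell. Index the helpers $w_\varepsilon$ by the four vectors $\varepsilon\in\{\pm1\}^3$ with product $-1$, and program the energy
\[
\sum_\varepsilon w_\varepsilon\,(1+\varepsilon\cdot\xi).
\]
Summing over the helpers leaves the factor $\prod_\varepsilon2\cosh\big(\beta(1+\varepsilon\cdot\xi)\big)$. This equals $16\cosh^42\beta$ when $\xi_1\xi_2\xi_3=1$, and $16\cosh4\beta$ otherwise. It depends on the parity alone. The cell therefore acts as a linear constraint whose violation factor is
\[
\cosh4\beta/\cosh^42\beta\le8e^{-4\beta}\le e^{-2\beta}\qquad(\beta\ge2).
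\]

This completes the fixed part of the layout; all other weights are zero. The two lines of variable $i$ consist of the combs along its two wires. We read $x_i$ from the end of its tie coupler that belongs to the horizontal copy, and apply the scaled field $h_i$ there. That qubit carries no other field. For $i<j$, the scaled coupling $J_{ij}$ goes on the coupler of the crossing.

\subsubsection{Reliability}

The last ingredient is a standard positivity argument of Griffiths type.

\begin{lemma}\label{griffiths}
Suppose a distribution on bit vectors is defined by homogeneous linear constraints, with each violated constraint $\gamma$ multiplying the weight by $\delta_\gamma\in(0,1]$. Then all constraints in a given set $\Gamma$ are violated with probability at most $\prod_{\gamma\in\Gamma}\delta_\gamma$.
\end{lemma}

\begin{proof}
The factor of constraint $\gamma$ is $\frac12(1+\delta_\gamma)+\frac12(1-\delta_\gamma)\psi_\gamma$, where $\psi_\gamma$ is a character. So the product $\Psi$ of the factors outside $\Gamma$ is a nonnegative combination of characters.

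The vectors satisfying all of $\Gamma$ form a subspace $U$. Those violating all of $\Gamma$, if there are any, form a coset $U'$. A character either sums to zero on both sets, or sums to $|U|$ on $U$ and to $\pm|U|$ on $U'$. Hence $\sum_{U'}\Psi\le\sum_U\Psi$, which gives $\Pr(U')\le\Pr(U)\prod_{\gamma\in\Gamma}\delta_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Sum out the helpers. For $\beta\ge2$, the distribution $\mu_0$ on the comb qubits then has the form in Lemma \ref{griffiths}, with every $\delta_\gamma\le e^{-2\beta}$. We show that the layout is $z$-reliable for $z=e^{\beta/4}$.

For (R1), take any $v\in\mathbb F_2^n$. A constant history of $\mathcal C_K$ lifts to a valid history of the bus in which wire $i$ carries $v_i$ throughout. Copy it onto the combs of both buses. The resulting state satisfies every constraint, including the ties. Adding it to $\sigma$ preserves $\mu_0$ and $y$, and adds $v$ to $x$. So $x$ is uniform given $y$.

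For (R2), read the value of each node from a fixed qubit of its spine. Charge to each gate its own equations and the comb edges of its nodes. Charge each tie to the gates at its node in the vertical copy. Mark a gate if a constraint charged to it is violated. An unmarked gate has unbroken combs and satisfied equations, so this is a marking.

Each gate is charged with at most a constant number $C_2$ of constraints, and each constraint is charged to at most two gates. If all gates of a set $\Gamma$ are marked, we can select one violated constraint for each. There are at most $C_2^{|\Gamma|}$ selections, and each contains at least $|\Gamma|/2$ distinct constraints. By Lemma \ref{griffiths}, the hypothesis of Lemma \ref{bus} holds with $\delta=C_2e^{-\beta}$.

Now choose at most one port on each of the $2n$ lines. On each line with a chosen port, take as the two nodes the node of the port and the node of the tie. If these nodes agree and their gates are unmarked, then the port equals $x_i$. Thus $X\le X'$, and for $\beta$ above an absolute constant $\beta_0$, Lemma \ref{bus} gives
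\begin{equation}\label{mgf}
\E z^X\le\exp\big(2C_1C_2e^{-\beta/2}n\big)\le e^{n/10}.
\end{equation}

Apply Lemma \ref{energy}. In case (a), $t=\beta/(8d)$ and $n/t=8dn/\beta$. In case (b), $t=\sqrt{\beta/8}\,/s$ and $3n/t\le9sn/\sqrt\beta$. In both cases $t/\beta$ is the stated scale factor, and all programmed weights lie in $[-1,1]$.
\end{proof}

\subsection{The Qubit Count Is Optimal}\label{optimal}

We use the randomized Gap Exponential Time Hypothesis (Gap-ETH) \cite{dinur,mr} in its bounded-occurrence form. It asserts that there are constants $\epsilon_0>0$ and $d_0$ with the following property. For 3-CNF formulas on $\nu$ variables, each occurring at most $d_0$ times, no randomized $2^{o(\nu)}$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates at least $\epsilon_0\nu$ clauses. The bound below follows from the usual separator argument.

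\begin{theorem}\label{t3}
Under Gap-ETH there are constants $d,\epsilon>0$ such that the following holds for every fixed rational $\beta$. No polynomial-time algorithm that draws Boltzmann samples from programs on $o(n^2)$ Chimera, Pegasus or Zephyr qubits finds $F(x)\le F^*+\epsilon n$ with probability at least $2/3$ on all $d$-bounded inputs.
\end{theorem}

\begin{proof}
The indicator that a clause is violated is a product of at most three literals with values in $\{0,1\}$. For three literals with sum $S$, checking the four values of $S$ shows that
\[
p_1p_2p_3=\min_{w\in\{0,1\}}\big[p_1p_2+p_1p_3+p_2p_3+(w-1)(S-1)\big].
\]
Use one such $w$ per clause, sum over the clauses, and convert to spins. The result is an $O(1)$-bounded input on $n=\Theta(\nu)$ variables. Up to a known offset, its minimum is the least number of violated clauses. For small enough $\epsilon$, a solution within $\epsilon n$ of optimal distinguishes the two cases.

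Each of the three hardware graphs can be drawn in the plane with boundedly many crossings per edge. By the planar separator theorem \cite{lt}, a subgraph on $q$ qubits has an efficiently computable tree decomposition of width $O(\sqrt q)$. Dynamic programming then samples its Boltzmann distribution, to within total variation $2^{-n}$, in time $2^{O(\sqrt q)}{\rm poly}(n)$. If $q=o(n^2)$, the whole algorithm can be simulated classically in time $2^{o(\nu)}$, which contradicts Gap-ETH.
\end{proof}

For large $n$, Theorem \ref{t2}(a) meets this same guarantee with $O(n^2)$ qubits and a single sample, at any fixed $\beta\ge\max(\beta_0,8d/\epsilon)$.

\section{Discussion: What drives the embedding penalty?}

\subsection{Performance Drivers for Chains}
McGeoch and Farr\'e suggest that long chains hurt because they must be strong, which compresses the logical energy scale. They note that this explanation does not fully match their data.

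Formula (\ref{law}) separates two effects. Compression enters through the factor $b$. With $\Jc$ of order $\sqrt n$ and $\beta$ fixed, $b$ stays constant as $n$ grows. The decline relative to the optimum comes from the factor $1/B$. A chain falls into a number of segments of order $B$, and a typical port has correlation of order $B^{-1/2}$ with the vote. Each logical coupling pays this factor twice.

Better connectivity and lower temperature reduce $B$, and so postpone the decline. To prevent it, $\beta$ must grow like $\frac12\ln L$.

\subsection{Performance Drivers for the Checked Crossbar}
Widening each chain by a constant factor leaves it with a finite correlation length. The crossbar instead shares its checks among many variables. Level $j$ widens the bus by a factor of only $1+2^{1-j}$, yet it doubles the number of violations needed for an error to survive. About $\log_2\log_2n$ levels suffice, and the product of the widening factors is bounded.

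The resulting behavior is close to that of a native sampler. For $d$-bounded inputs, (\ref{marg}) and (\ref{mgf}) show that each $x$ has its logical Boltzmann probability at inverse temperature $\beta/(8d)$, up to a factor $\exp(O(e^{-\beta/2}n))$.

\subsection{Scope}\label{scope}
The model assumes equilibrium samples and exact weights. It says nothing about the time needed to equilibrate, which may be very long on hard inputs and may be increased by the checks. It also omits control errors, which would disturb the exact symmetry used for (R1). Our theorems therefore remove one obstacle to Milestone 2, but they do not demonstrate a quantum speedup.

We have not optimized $C$ or $\beta_0$, and the layout as described is too large for present processors. Likewise, Theorem \ref{t1} makes no numerical prediction for the SK tests in \cite{mf}, where $n=175$ and $L=15$. It does not cover chain strengths far below the default, or decoders that do classical optimization of their own.

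\section{Conclusions}

In the Boltzmann model, the chain-length penalty conjectured by McGeoch and Farr\'e obeys an explicit law on SK inputs. At fixed temperature and the usual chain strengths, it eventually reduces the decoded energy to that of random guessing.

The penalty can be avoided on the same hardware graphs, with the same coupler range. Below a constant temperature, the checked crossbar keeps relative error small at every problem size. It uses the same order of qubits as an unprotected clique embedding, and under Gap-ETH that order cannot be improved.

Turning this into measured wins will require smaller constants, tolerance of control errors, and an understanding of how the checks affect annealing dynamics.

\end{document}
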